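\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,amsfonts,mathrsfs}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}

\numberwithin{Lemma}{section}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cPic}{\mathcal{P}\mathit{ic}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\Fm}{\mathfrak{m}}
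\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Defo}{Def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A noncommutative Serre-Tate theorem]
{A Serre-Tate theorem for noncommutative deformations of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the noncommutative deformations of an abelian variety $A$ in characteristic $p$ are unobstructed and that they are classified by the orthogonal Dieudonn\'e displays which lift the display of $A\times A^\vee$. A derived equivalence extends to given deformations if and only if the induced isomorphism of $p$-divisible groups does. There is no restriction on $p$, on the dimension, or on the Newton polygon.
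\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an abelian variety of dimension $g\geq1$ over a perfect field $k$ of characteristic $p>0$. Let $W=W(k)$, and let $\Art$ be the category of local Artin $W$-algebras with residue field $k$. The deformations of $A$ are reduced to linear algebra in two steps. The Serre-Tate theorem \cite{Katz} replaces $A$ by its $p$-divisible group, and $p$-divisible groups are classified by Dieudonn\'e displays \cite{Zink,Lau-Rel} or, over regular rings, by Breuil windows \cite{VZ,Lau-Note,Lau-Frames}.

This accounts for $g^2$ of the
$$
N=g(2g-1)
$$
directions in which the category of quasi-coherent sheaves on $A$ can be deformed. The others make the structure sheaf noncommutative or twist it by a gerbe. Here we extend the classification to all of them.

For $R\in\Art$ let $\NC_A(R)$ be the set of isomorphism classes of deformations of $\cO_A$ to an algebroid over $R$ (Definition \ref{DeDef}). By \cite{Lowen-Alg} these are the flat deformations of the abelian category of quasi-coherent sheaves in the sense of \cite{LV}. Let $X_0=A\times A^\vee$. The Weil pairing defines a symmetric self-duality $\lambda_0$ of $G_0=X_0[p^\infty]$ and a hyperbolic quadratic form on its Dieudonn\'e module. To each $\cA\in\NC_A(R)$ we associate a lift $(G_\cA,\lambda_\cA)$ of $(G_0,\lambda_0)$.

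\begin{ThmA}
\leavevmode
\begin{enumerate}
\item The functor $\NC_A$ is pro-represented by $W[[t_1,\ldots,t_N]]$.
\item For $p\geq3$ the morphism $\NC_A\to\Defo(G_0,\lambda_0)$ is an isomorphism. For $p=2$ it is not, but it identifies $\NC_A$ with the unique reduced irreducible component of $\Defo(G_0,\lambda_0)$ that contains the deformations of $A$ as a scheme.
\item For all $p$, the set $\NC_A(R)$ is naturally bijective to the set of isomorphism classes of orthogonal Dieudonn\'e displays over $R$ that lift the Dieudonn\'e module of $G_0$ with its quadratic form.
\end{enumerate}
\end{ThmA}

For $p\geq 3$ it follows from \cite{Messing} that noncommutative lifts along a nilpotent divided power thickening correspond to isotropic lifts of the Hodge filtration. Over complete regular local rings we get a classification by orthogonal Breuil windows (Corollary \ref{CoBreuil}).

The part of the Serre-Tate theorem that concerns morphisms has the following analogue. By \cite{Orlov}, a $k$-linear exact equivalence $\Phi:D^b(A)\to D^b(B)$ with a second abelian variety $B$ is given, up to a shift, by a coherent sheaf on $A\times B$, and it induces an isomorphism $\gamma:A\times A^\vee\to B\times B^\vee$. We say that $\Phi$ extends to deformations $\cA$ and $\cB$ over $R$ if this sheaf lifts to an $R$-flat bimodule.

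\begin{ThmB}
The equivalence $\Phi$ extends to $\cA$ and $\cB$ if and only if $\gamma[p^\infty]$ lifts to an isomorphism $G_\cA\cong G_\cB$. For each $\cA\in\NC_A(R)$ there is exactly one $\cB\in\NC_B(R)$ with this property.
\end{ThmB}

Algebroids were introduced into the quantisation of algebraic varieties by Kontsevich \cite{Kontsevich}. In characteristic zero, the extension of Fourier-Mukai transforms to noncommutative deformations is due to Toda \cite{Toda} in first order and to Ben-Bassat, Block, Pantev and Arinkin \cite{BBP,ABP} in all orders. For $A\times A^\vee$ with its hyperbolic form over $\mathbb C$ see \cite{GLO}, and for complex noncommutative abelian surfaces see the survey \cite{Pertusi}. In mixed characteristic, Brantner and Taelman \cite{BT} extend Serre-Tate theory to deformations of Calabi-Yau varieties as schemes. Moore \cite{Moore} and Kurama \cite{Kurama-Gerbes} compare commutative and twisted deformations with categorical ones, and Kurama \cite{Kurama-FM} studies derived equivalences of canonical lifts of ordinary abelian varieties.

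The usual constructions of star products involve denominators, and we use none of them. Instead we show that the group $X_0$ of autoequivalences deforms along with $\cA$ to an abelian scheme which determines $\cA$. Over a field, this view of $X_0$ and of its commutator bundle goes back to Mukai, Polishchuk \cite{Polishchuk}, Orlov \cite{Orlov}, and Rouquier \cite{Rouquier}. Cup products of infinitesimal autoequivalences then give enough derivations of the deformation ring to force its smoothness, which is a variant of the $T^1$-lifting argument \cite{Ran}. The passage to displays uses the deformation theory of frames of \cite{Lau-Note}. All deformations in this text are infinitesimal or formal; we do not consider their algebraisation.


\section{Algebroids}

By a base we mean a scheme $Y$ with a nilpotent quasi-coherent ideal $\Fn$ such that $Y_0=V(\Fn)$ is a $k$-scheme. Let $Z=A\times Y_0$ and let $\cT$ be its tangent sheaf over $Y_0$. Sheaves on $Y$ are tacitly pulled back to the Zariski space of $Z$. Let $\cPic_Z$ be the stack of invertible sheaves on $Z$ with all $\cO_Z$-linear maps as morphisms.

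\begin{Def}
\label{DeDef}
A deformation over $Y$ is a locally non-empty $\cO_Y$-linear stack $\cA$ on $Z$ with a linear functor $\rho:\cA\to\cPic_Z$ such that the sheaves $\cHom(x,y)$ are flat over $\cO_Y$ and $\rho$ induces isomorphisms
$$
\cHom(x,y)/\Fn\cHom(x,y)\cong\cHom(\rho x,\rho y).
$$
An isomorphism of deformations is a linear functor $F:\cA\to\cA'$ together with an isomorphism $\rho'F\cong\rho$.
\end{Def}

A morphism in $\cA$ is invertible if its image under $\rho$ is. Hence any two objects are locally isomorphic, and every $F$ as above is an equivalence. A prestack with the properties of the definition gives a deformation by stackification.

Assume that $Y=\Spec\Lambda$, and let $x$ be an object over an affine open set $U$. The $\Fn$-adic filtration of $\cEnd(x)$ has quasi-coherent quotients, so $C=\End(x)$ is a flat $\Lambda$-algebra with $C/\Fn C=\cO(U)$. For $s\in C$ the operator $[s,-]$ is nilpotent, so the powers of $s$ form an Ore set. Passing to graded rings one sees that $\cEnd(x)$ has the value $C[s^{-1}]$ on the corresponding principal open set. Conversely, every flat $\Lambda$-algebra $C$ with $C/\Fn C=\cO(U)$ defines a sheaf in this way. The stack $\cA|_U$ is equivalent to the stack of locally free right $\cEnd(x)$-modules of rank one.

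This gives a base change $\cA\mapsto\cA_{Y'}$ along morphisms of bases $Y'\to Y$: one tensors the modules of homomorphisms with $\cO_{Y'}$, localises, and stackifies. External products $\cA\boxtimes\cB$ are defined in the same way. These operations apply to functors and natural transformations as well.

Let $J\subseteq\Fn$ be a quasi-coherent ideal with $\Fn J=0$. A bar denotes reduction modulo $J$. Let $\cA$ and $\cA'$ be deformations over $Y$ with an isomorphism $e:\bar\cA\to\bar\cA'$. A lift of $e$ is a linear functor $F:\cA\to\cA'$ together with an isomorphism $\bar F\cong e$. The lifts over open subsets of $Z$ form a stack $\cL$.

\begin{Lemma}
\label{LeLift}
\leavevmode
\begin{enumerate}
\item There is a class $\delta_0\in H^0(Z,\bigwedge^2\cT\otimes J)$ which vanishes if and only if $\cL$ is locally non-empty.
\item If $\delta_0=0$, the sheaf $\pi_0\cL$ of isomorphism classes is a torsor under $\cT\otimes J$, and every object of $\cL$ has the automorphism sheaf $\cO_Z\otimes J$. Let $\delta_1\in H^1(Z,\cT\otimes J)$ be the class of the torsor.
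\item If also $\delta_1=0$, each section of $\pi_0\cL$ defines a gerbe, whose class $\delta_2\in H^2(Z,\cO_Z\otimes J)$ does not depend on the section. It vanishes if and only if $e$ has a global lift.
\item Two global lifts have a difference $d_0\in H^0(Z,\cT\otimes J)$ and, if $d_0=0$, a difference $d_1\in H^1(Z,\cO_Z\otimes J)$. They are isomorphic if and only if both vanish.
\end{enumerate}
All these classes are compatible with base change of $(Y,J)$.
\end{Lemma}

\begin{proof}
For (1) and (2) let $Y=\Spec\Lambda$ and $\Lambda_0=\Lambda/\Fn$, and let $U$ be the product of $Y_0$ and an affine open subset of $A$. The lifts of an object of $\bar\cA(U)$ form a gerbe banded by a quasi-coherent sheaf, so a lift exists. Applying this to the powers of $\Fn$ we find $x\in\cA(U)$ with $\rho x\cong\cO_U$, and then a lift $x'\in\cA'(U)$ of $e(\bar x)$. Let $C$ and $C'$ be their endomorphism rings. Lifts of $e$ over $U$ are given by algebra isomorphisms $C\to C'$ that lift $e:\bar C\to\bar C'$.

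The $\Lambda$-module $C$ is flat with free reduction, hence free. So there is a linear lift $\psi:C\to C'$ of $e$. The expression $\psi(fh)-\psi(f)\psi(h)$ depends only on the images of $f$ and $h$ in $\cO(U)$. It is a Hochschild cocycle with values in $JC'=\cO(U)\otimes J$, and it is a coboundary if and only if $\psi$ can be chosen multiplicative. Since $\cO(U)$ is smooth over $\Lambda_0$, by the Hochschild-Kostant-Rosenberg theorem antisymmetrisation identifies the second Hochschild cohomology with $\Hom(\Omega^2_{U/Y_0},\cO_U\otimes J)$; this holds in every characteristic. The resulting element is
$$
\delta_0(df,dh)=\psi([f,h])-[\psi f,\psi h].
$$
As $[f,h]\in\Fn C$ and $JC'$ is central, the right side depends only on $e$. It is compatible with localisation and unchanged by inner automorphisms. So these elements glue, which proves (1).

Two algebra isomorphisms that lift $e$ differ by a derivation $\cO(U)\to\cO(U)\otimes J$. An isomorphism between two lifts is given by an element of the central subgroup $1+JC'$. This proves (2) and (4).

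For (3) let $v\in H^0(Z,\cT\otimes J)$. Consider the prestack of objects $x$ of $\cA$ equipped with a trivialisation of $\rho x$, with the morphisms of $\cA$. For a morphism $f$ of this prestack $\rho f$ is a function, and $f\mapsto f+v(\rho f)$ is a functor. It induces an automorphism of $\cA$ that lifts the identity with difference $v$. Composition with it identifies the gerbes of two sections that differ by $v$, compatibly with the bands.
\end{proof}


\section{The deformation functor}

A ring $R\in\Art$ is viewed as a base with $\Fn=\Fm$, its maximal ideal. A small extension is a surjection $R\to\bar R$ in $\Art$ whose kernel $J$ satisfies $\Fm J=0$.

\begin{Lemma}
\label{LeSchl}
The functor $\NC_A$ satisfies the conditions {\rm(H1)} and {\rm(H2)} of \cite{Schlessinger}.
\end{Lemma}

\begin{proof}
Let $R'\to R\leftarrow R''$ be given, the second map surjective, and let $\cA'$ and $\cA''$ be deformations over $R'$ and $R''$ with an isomorphism between their base changes to $R$. In the fibre product of these stacks the sheaves of homomorphisms are fibre products. By \cite[Lemma 3.4]{Schlessinger}, applied to the stalks, we get a deformation over $R'\times_RR''$ that induces $\cA'$ and $\cA''$. By flatness, every deformation over $R'\times_RR''$ is the fibre product of its base changes. If $R=k$ the gluing isomorphism is prescribed by $\rho$.
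\end{proof}

Thus $\Ft=\NC_A(k[\eps])$ is a vector space. We apply Lemma \ref{LeLift} to an element of $\Ft$ and the trivial deformation. This gives maps
\begin{equation}
\label{EqDelta}
\begin{gathered}
\delta_0:\Ft\to H^0(A,{\textstyle\bigwedge^2}\cT),\qquad
\delta_1:\Ker\delta_0\to H^1(A,\cT),\\
\delta_2:\Ker\delta_1\hookrightarrow H^2(A,\cO).
\end{gathered}
\end{equation}
They are linear because the classes for $k\oplus J$ are functorial in $J$.

A \emph{vector field} on a deformation $\cA$ over $R$ is an $R[\eps]$-linear autoequivalence $\xi$ of $\cA_{R[\eps]}$ together with an isomorphism between its reduction modulo $\eps$ and the identity. For two vector fields $\xi$ and $\eta$ we define a deformation $\xi\cup\eta$ over $R[\eps]$ that lifts $\cA$. Consider the prestack of objects $x$ of $\cA$ equipped with isomorphisms $\xi(x)\cong x\cong\eta(x)$ in $\cA_{R[\eps]}$ that lift the given ones, with the morphisms of $\cA$. On morphisms we can write $\xi(f)=f+\eps D_\xi(f)$, and $D_\xi$ satisfies the Leibniz rule for composition; likewise for $\eta$. Therefore
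$$
f*h=fh+\eps D_\xi(f)D_\eta(h)
$$
defines an associative and unital $R[\eps]$-bilinear composition on the sheaves $\cHom(x,y)[\eps]$. Let $\xi\cup\eta$ be the associated stack. This construction commutes with base change in $R$.

Over $k$, an element $v\in H^0(A,\cT)$ defines a vector field by infinitesimal translation, and $b\in H^1(A,\cO)$ defines one by tensor product with the line bundle $1+\eps b$.

\begin{Prop}
\label{PrTan}
The space $\Ft$ has dimension $N$ and is spanned by cup products of vector fields of these two kinds.
\end{Prop}

\begin{proof}
Let $b,c\in H^1(A,\cO)$ be given by cocycles for an affine covering $(U_i)$. We use the objects $\cO_{U_i}$ with the identity maps $e_{ij}$ on the intersections. Up to sign, for a function $f$ we have
$$
D_v(fe_{ij})=v(f)e_{ij},\qquad D_b(fe_{ij})=b_{ij}fe_{ij}.
$$
In $v\cup w$ the commutator of two functions is $\eps(v(f)w(h)-v(h)w(f))$, so $\delta_0=\pm v\wedge w$. In $b\cup v$ the endomorphism rings are not deformed, and $e_{ij}*f=(f+\eps b_{ij}v(f))*e_{ij}$, so $\delta_0=0$ and $\delta_1=\pm b\otimes v$. In $b\cup c$ the $e_{ij}$ commute with functions, and $e_{ij}*e_{jl}=(1+\eps b_{ij}c_{jl})e_{il}$, so $\delta_0=\delta_1=0$ and $\delta_2=\pm b\cup c$.

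Since $\cT$ is trivial and $H^2(A,\cO)=\bigwedge^2H^1(A,\cO)$, these elements span the three targets in \eqref{EqDelta}. The dimensions add up to $\binom g2+g^2+\binom g2=N$.
\end{proof}


\section{Symmetries}

Let $\cP$ be the Poincar\'e bundle, and write
$$
V=\Lie X_0=H^0(A,\cT)\oplus H^1(A,\cO).
$$
A point $z=(a,\alpha)\in X_0(Y_0)$ acts on sheaves on $A\times Y_0$ by
$$
\sigma_z(M)=t_{a*}M\otimes\cP_\alpha,
$$
where $t_a$ is the translation. We fix a deformation $\cA$ over $R\in\Art$. An $R$-scheme $Y$ is a base with $\Fn=\Fm\cO_Y$.

\begin{Def}
A symmetry of $\cA$ over an affine $R$-scheme $Y$ consists of a point $z=(a,\alpha)\in X_0(Y_0)$ and an $\cO_Y$-linear equivalence $F:t_{a*}\cA_Y\to\cA_Y$ such that $\rho F\cong\sigma_z\rho$ up to tensor product with a line bundle on $Y_0$. An isomorphism of symmetries with the same $z$ is an isomorphism of functors.
\end{Def}

Symmetries can be composed. Let $X_\cA$ be the Zariski sheaf of groups associated to the presheaf of their isomorphism classes. For $R=k$ this is $X_0$. A symmetry is an isomorphism of deformations if $t_{a*}\cA_Y$ is equipped with the appropriate twist of $\rho$, so Lemma \ref{LeLift} applies to it.

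Let $Y=\Spec\Lambda$. The endomorphisms of the identity functor of $\cA_Y$ are the elements of $\Lambda$. Indeed, this follows by induction along the powers of $\Fn$ because $H^0(Z,\cO_Z\otimes J)=J$. So every symmetry has the automorphism group $\Lambda^\times$. Since units lift, two lifts of a symmetry are isomorphic as lifts if and only if they are isomorphic as symmetries.

\begin{Lemma}
\label{LeTaylor}
Let $R\to R/J$ be a small extension, let $(z,F)$ be a symmetry over $U$, and let $y,y':Y\to U$ be $R$-morphisms that agree modulo $J$. Let $(v,b)\in V\otimes J\Lambda$ be the image of the derivation $y'-y$ under the differential of $z$. Then $y^*F$ and $y'^*F$ have the difference $d_0=\pm v$ and, if $v=0$, the difference $d_1=\pm b$.
\end{Lemma}

\begin{proof}
The pairs $(y,y)$ and $(y,y')$ are points of $U$ with values in $\Lambda\times_{\bar\Lambda}\Lambda$ that agree modulo $0\times J\Lambda$. This ring maps to $\Lambda$ by the second projection, and to $\Lambda_0\oplus J\Lambda$ by $(r,s)\mapsto(r\bmod\Fn,s-r)$. Both maps identify $0\times J\Lambda$ with $J\Lambda$. Since the differences are compatible with base change, we may replace $\Lambda$ by the $k$-algebra $\Lambda_0\oplus J\Lambda$. There $F$ is given by $\sigma_z$, and the two functors differ by the translation by $v$ and the tensor product with $1+b$.
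\end{proof}

\begin{Prop}
\label{PrSym}
The sheaf $X_\cA$ is an abelian scheme over $R$ that lifts $X_0$, and its formation commutes with base change in $\Art$. For a small extension $R\to\bar R$ and an affine $R$-scheme $Y$, every symmetry over $\bar Y$ lifts to $Y$.
\end{Prop}

\begin{proof}
We use induction on the length of $R$. Let $\bar R=R/J$ and assume that $\bar X=X_{\bar\cA}$ is an abelian scheme. The obstructions to lifting a symmetry $\bar F$ from $\bar Y$ to $Y=\Spec\Lambda$ are the successive classes
$$
\delta_i\in H^i(A,{\textstyle\bigwedge^{2-i}}\cT)\otimes_kJ\Lambda,\qquad i=0,1,2.
$$
They can be computed locally on $Y$, so they depend only on $Y$ and on the point of $\bar X(\bar Y)$ defined by $\bar F$.

Cover $\bar X$ by affine open sets $\bar U$ over which the universal point comes from a symmetry, and choose smooth lifts $U$ over $R$. Over the intersection of two such sets the two lifts are isomorphic by a map which is the identity modulo $J$. Hence the classes $\delta_0$ glue to a section of a trivial vector bundle on $X_0$, which is constant. Choose an $R$-point of some $U$ that lifts the zero section of $\bar X$. At this point the symmetry is isomorphic to the identity, which lifts. So the constant is zero. The same argument now applies to $\delta_1$, and then to $\delta_2$. We obtain a symmetry $F_U$ over each $U$. Locally on $Y$ every morphism $\bar Y\to\bar X$ lifts to some $U$, so the $\delta_i$ vanish in general. This proves the last assertion.

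We claim that $(U,F_U)$ represents the open subsheaf of $X_\cA$ where $z$ lies in $U_0$. By induction this holds modulo $J$. The lifts $y:Y\to U$ of a given $\bar y:\bar Y\to\bar U$ form a torsor under $V\otimes J\Lambda$. By Lemmas \ref{LeLift}(4) and \ref{LeTaylor}, each lift of $\bar y^*\bar F_U$ is isomorphic to $y^*F_U$ for exactly one $y$: first $v$ is determined by the condition $d_0=0$, then $b$ by the condition $d_1=0$. This proves the claim.

So $X_\cA$ is a smooth group scheme with special fibre $X_0$, hence an abelian scheme. For $R\to R'$, base change of symmetries gives a morphism $X_\cA\otimes R'\to X_{\cA_{R'}}$. It is the identity on the special fibre, so it is an isomorphism.
\end{proof}

Let $\varphi_0:X_0\to X_0^\vee$ be the isomorphism defined by the line bundle on $X_0\times X_0$ with fibres
\begin{equation}
\label{EqComm}
\cP(a,\alpha')\otimes\cP(a',\alpha)^{-1}.
\end{equation}
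It satisfies $\varphi_0^\vee=-\varphi_0$, and it induces the symmetric self-duality $\lambda_0$ of $G_0$.

\begin{Lemma}
\label{LePhi}
The isomorphism $\varphi_0$ lifts to an isomorphism $X_\cA\to X_\cA^\vee$.
\end{Lemma}

\begin{proof}
Locally on $X_\cA\times X_\cA$ the two universal points come from symmetries $F$ and $F'$. Since an abelian scheme is commutative, the isomorphisms $FF'\cong F'F$ form a torsor under $\mathbb G_m$. Automorphisms of $F$ and $F'$ are scalars and act trivially on this torsor. So the torsors glue to a line bundle. Its special fibre is \eqref{EqComm} because $t_{a*}\cP_{\alpha'}\cong\cP_{\alpha'}\otimes\cP(a,\alpha')^{-1}$. It is trivial along both axes, so it defines the required homomorphism.
\end{proof}

The lift is unique. Let $(G_\cA,\lambda_\cA)$ be the $p$-divisible group of $X_\cA$ with the induced self-duality. We get a morphism
\begin{equation}
\label{EqST}
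\NC_A\to\Defo(X_0,\varphi_0)=\Defo(G_0,\lambda_0),
\end{equation}
where the equality is the classical Serre-Tate theorem.

\begin{Prop}
\label{PrInj}
The morphism \eqref{EqST} is injective on tangent spaces.
\end{Prop}

\begin{proof}
Let $\cA\in\Ft$ be such that the deformation $X_\cA$ is trivial. Let $Y_0$ be one of the subvarieties $A$ and $A^\vee$ of $X_0$, with universal point $z$, and let $Y=Y_0[\eps]$. Then $z$ lifts to a point of $X_\cA(Y)$. So over an affine covering $(Y_i)$ of $Y$ there are lifts of $\sigma_z$ which are isomorphic over the $Y_i\cap Y_j$. On triple intersections these isomorphisms give a cocycle of scalars. Thus the classes of $\sigma_z$ on $A\times Y_0$ satisfy
\begin{equation}
\label{EqVanish}
\delta_0(\sigma_z)=0,\qquad\delta_1(\sigma_z)=0,\qquad
\delta_2(\sigma_z)\in pr_2^*H^2(Y_0,\cO).
\end{equation}
We show that the three classes \eqref{EqDelta} of $\cA$ vanish.

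Let $\pi=\delta_0(\cA)$, so that commutators in $\cA$ are $[f,h]=\pm\eps\pi(df,dh)$. Take $Y_0=A^\vee$. A local trivialisation of $\cP$ makes the identity of $\cA_Y$ a lift of $\sigma_z$. If the trivialisation is multiplied by a unit $l$, this lift changes by the conjugation with a lift of $l$, that is, by the derivation $\pm\pi(dl/l,-)$. Hence $\pm\delta_1(\sigma_z)$ is the contraction of $\pi$ with the Atiyah class of $\cP$ in $H^1(A\times A^\vee,pr_1^*\Omega^1_A)$. The component of this class in $H^1(A^\vee,\cO)\otimes H^0(A,\Omega^1)$ is the biduality isomorphism $\Lie A\cong H^1(A^\vee,\cO)$. So $\pi=0$ by \eqref{EqVanish}.

Now the sheaves $\cEnd(x)$ are commutative. They glue to the structure sheaf of a deformation $A'$ of the scheme $A$ with class $\pm\delta_1(\cA)$. Take $Y_0=A$. The local lifts of $\sigma_z$ induce an automorphism of $A'\times Y$ over $Y$ that lifts the universal translation. Evaluation at a section of $A'$ that lifts zero gives a morphism $A[\eps]\to A'$ that lifts the identity. So $\delta_1(\cA)=0$.

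Finally let $\beta=\delta_2(\cA)$, and take again $Y_0=A$. Translations lift to the trivial deformation, and $\delta_2$ is additive under composition. Hence
$$
\pm\delta_2(\sigma_z)=d^*\beta-pr_1^*\beta
$$
where $d(x,a)=x-a$. The K\"unneth component of this class in $H^1(A,\cO)^{\otimes2}$ is, up to sign, the image of $\beta$ under $b\wedge c\mapsto b\otimes c-c\otimes b$. This map is injective in every characteristic, so $\beta=0$ by \eqref{EqVanish}.
\end{proof}


\section{The Serre-Tate theorem}

We use the following standard facts; see \cite{Oort} and \cite{Messing}. The deformation functor of an abelian variety is pro-representable and formally smooth over $W$, and the locus where a given homomorphism lifts is closed. Let $\Pi'$ be the ring that pro-represents $\Defo(X_0,\varphi_0)$. If $(X,\varphi)$ is a deformation over $R\in\Art$, the lifts of $X$ to $R[\eps]$ are classified by
\begin{equation}
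\label{EqKS}
H^1(X,\cO)\otimes\Lie X\cong\Lie X\otimes\Lie X,
\end{equation}
the isomorphism being given by $\varphi$. As $\varphi^\vee=-\varphi$, the map $\varphi$ lifts if and only if the tensor is skew-symmetric.

We choose a lift of $A$ to a formal abelian scheme over $W$. Its line bundles define a $W$-valued point $x_0$ of $\NC_A$.

\begin{Thm}
\label{ThSmooth}
The functor $\NC_A$ is pro-represented by $W[[t_1,\ldots,t_N]]$, and \eqref{EqST} is a closed immersion.
\end{Thm}

\begin{proof}
By Lemma \ref{LeSchl}, Proposition \ref{PrTan}, and \cite[Theorem 2.11]{Schlessinger} there is a hull $\Pi=W[[t_1,\ldots,t_N]]/I$. By Proposition \ref{PrInj} the homomorphism $\Pi'\to\Pi$ is surjective. So in
$$
\Hom(\Pi,R)\to\NC_A(R)\to\Hom(\Pi',R)
$$
the first map is surjective and the composition is injective. Thus $\Pi$ pro-represents $\NC_A$. It remains to show that $I=0$. Using $x_0$ we may assume that $I\subseteq(t_1,\ldots,t_N)$.

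Let $R=\Pi/\Fm_\Pi^n$ with the universal deformation $\cA$. Since $X_\cA$ is smooth, each element of $V$ lifts to $\Lie X_\cA$, and so to a vector field on $\cA$. The cup product of two such vector fields is an element of $\NC_A(R[\eps])$ that lifts $\cA$, in other words a continuous $W$-derivation $\Pi\to R$. By Proposition \ref{PrTan} we get derivations $\partial_1,\ldots,\partial_N$ whose reductions form a basis of $\Ft$. This means that the matrix $(\partial_it_j)$ is invertible over $R$. For $h\in I$ we have
$$
\sum_j\frac{\partial h}{\partial t_j}\,\partial_it_j=0
$$
in $R$, so all partial derivatives of $h$ vanish in $R$. As $n$ is arbitrary, $I$ is stable under the $\partial/\partial t_j$. Therefore all iterated derivatives of $h$ have constant term zero. Since $W$ is torsion free, $h=0$.
\end{proof}

Let $\Fp$ be the kernel of $\Pi'\to\Pi$ and let $\Fq$ be the kernel of $x_0:\Pi'\to W$. We view $\bigwedge^2V$ as the subspace of $V\otimes V$ spanned by all $v\otimes w-w\otimes v$.

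\begin{Thm}
\label{ThImage}
The ideal $\Fp$ is the only minimal prime of $\Pi'$ contained in $\Fq$. It is zero if and only if $p\geq3$. For all $p$, \eqref{EqKS} identifies $\Ft$ with $\bigwedge^2V$.
\end{Thm}

\begin{proof}
By \eqref{EqKS} for the rings $W/p^n$, the module $\Hom_W(\Fq/\Fq^2,W)$ consists of the skew-symmetric tensors over a free $W$-module of rank $2g$. As $W$ is torsion free, this is the exterior square, which has rank $N$. So the local ring $\Pi'_\Fq$ has embedding dimension $N$. It surjects onto the regular local ring $\Pi_{(t_1,\ldots,t_N)}$ of dimension $N$, so the two rings are equal. This proves the first assertion.

The tangent module of $\Pi$ at $x_0$ is a direct summand of $\Hom_W(\Fq/\Fq^2,W)$ of the same rank, so the two are equal. Reduction modulo $p$ gives the last assertion.

The tangent space of $\Pi'$ at the closed point is the space of skew-symmetric tensors in $V\otimes V$. For $p\geq3$ it has dimension $N$, which forces $\Pi'=\Pi$. For $p=2$ it has dimension $g(2g+1)>N$.
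\end{proof}

This proves parts (1) and (2) of Theorem A.


\section{Orthogonal windows}

In this section we use the terminology and the letters of \cite{Lau-Note}. For a frame $\cF=(S,I,R,f,f_1)$, a window $\sP=(P,Q,F,F_1)$ has a normal decomposition $P=L\oplus T$ with $Q=L\oplus IT$. The window structures on these modules correspond to the $f$-linear isomorphisms $\Psi:P\to P$ by
$$
F_1(l+at)=\Psi(l)+f_1(a)\Psi(t).
$$
In all our frames $S$ is a henselian local ring and $1\in f_1(I)$.

\begin{Def}
An orthogonal window is a window $\sP$ with a quadratic form $q:P\to S$ whose polar form is perfect, such that the rank of $P/Q$ is half the rank of $P$, and such that for $x\in Q$ we have
$$
q(x)\in I,\qquad q(F_1x)=f_1(q(x)).
$$
\end{Def}

The polar form gives an isomorphism from $\sP$ to the dual window $\sP^t$. For every window $\sP$, the sum $\sP\oplus\sP^t$ with $q(x,x')=x'(x)$ is an orthogonal window, called hyperbolic.

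\begin{Lemma}
\label{LeOrth}
An orthogonal window has a normal decomposition with $q(L)=q(T)=0$. For a quadratic module with such a decomposition, the structures of an orthogonal window correspond to those $\Psi$ whose linearisation is an isometry.
\end{Lemma}

\begin{proof}
The Hodge filtration $Q/IP$ is a totally isotropic direct summand of half rank. The scheme of such summands is smooth, so it lifts to a totally isotropic summand $L$ of $P$. Let $T$ be a totally isotropic complement. Then the condition on $F_1$ reads
$$
q(\Psi(l)+f_1(a)\Psi(t))=f_1(a)f(q(l+t)).
$$
This holds if the linearisation of $\Psi$ is an isometry. The converse follows by choosing $a$ with $f_1(a)=1$.
\end{proof}

For $R\in\Art$ let $\cF_R=(\WW(R),\II_R,R,f,f_1)$ be the Dieudonn\'e frame, where $\WW(R)=W\oplus\hat W(\Fm)$. The map $f_1$ is inverse to $x\mapsto v(u_0x)$, where $u_0=1$ if $p\geq3$, while $v(u_0)=2-[2]$ if $p=2$. Windows over $\cF_R$ are called Dieudonn\'e displays. They are equivalent to $p$-divisible groups over $R$, compatibly with base change and duality; see \cite{Zink} and, for all $p$, \cite[Theorem A and \S3]{Lau-Rel}. The display $\sP_0$ of $G_0$ is hyperbolic, and the polar form of its quadratic form $q_0$ corresponds to $\pm\lambda_0$. So an orthogonal lift of $(\sP_0,q_0)$ gives a lift of $(G_0,\lambda_0)$.

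\begin{Thm}
\label{ThDisp}
This map is a bijection from the set of isomorphism classes of orthogonal lifts of $(\sP_0,q_0)$ over $R$ onto $\NC_A(R)$.
\end{Thm}

\begin{proof}
Let $R\to\bar R$ be a small extension with kernel $J$. The kernel of $\WW(R)\to\WW(\bar R)$ is $\Fa=\hat W(J)$, the group of finite sequences in $J$. We have $f(\Fa)=0$, and $u_0$ acts on $\Fa$ as the identity. So $f_1$ acts on $\Fa\cap\II_R$ by the shift $(a_0,a_1,\ldots)\mapsto(a_1,a_2,\ldots)$. We extend it to $\Fa$ by the same formula and get a frame
$$
\cF'=(\WW(R),\II_R+\Fa,\bar R,f,f_1)
$$
in which $f_1$ is elementwise nilpotent on $\Fa$. By \cite[Theorem 3.2 and Lemma 4.1]{Lau-Note}, a window over $\cF_{\bar R}$ lifts uniquely to $\cF'$, and its lifts to $\cF_R$ correspond to the lifts of the Hodge filtration.

We claim that on a given lift $\sP$ of $\sP_0$ at most one lift $q$ of $q_0$ defines an orthogonal window. By induction, the difference $r$ of two such forms has values in $\Fa$. These values generate a finitely generated ideal $\Fc$. Since the group $F_1(Q)$ generates $P$ and since $r(F_1x)=f_1(r(x))$, the ideal $\Fc$ is contained in the ideal generated by $f_1(\Fc)$. By iteration we get $\Fc=0$.

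So the orthogonal lifts form a subfunctor $D$ of $\Defo(G_0,\lambda_0)$. The functor $\WW$ commutes with fibre products, and the forms $q$ glue by their uniqueness. Hence $D$ satisfies Schlessinger's criterion and is pro-represented by a quotient of $\Pi'$. It is formally smooth by Lemma \ref{LeOrth}, because the orthogonal group of a hyperbolic quadratic form is smooth, also for $p=2$.

For $R=k[\eps]$ consider the constant lift of $(\sP_0,q_0)$ to $\cF'$. Each totally isotropic lift of its Hodge filtration gives an orthogonal window over $\cF_R$. These lifts are the alternating forms on a space of dimension $2g$. So $D$ has relative dimension at least $N$.

The point $x_0$ lies in $D$: if $\cA$ comes from an abelian scheme $A'$ then $X_\cA=A'\times A'^\vee$, whose display is hyperbolic. Thus $D$ is defined by a prime ideal contained in $\Fq$. By Theorem \ref{ThImage} we get $D\subseteq\NC_A$, and equality follows from the dimensions.
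\end{proof}

This completes the proof of Theorem A.

Let now $p\geq3$ and let $R$ be a complete regular local ring with residue field $k$. We write $R=\FS/E\FS$ with $\FS=W[[x_1,\ldots,x_r]]$, where $E$ has constant term $p$. The Breuil frame is $(\FS,E\FS,R,f,f_1)$ with $f(x_i)=x_i^p$ and $f_1(Ey)=f(y)$.

\begin{Cor}
\label{CoBreuil}
The set $\varprojlim\NC_A(R/\Fm^n)$ is bijective to the set of isomorphism classes of orthogonal windows over the Breuil frame that lift $(\sP_0,q_0)$.
\end{Cor}

\begin{proof}
Windows over this frame are equivalent to $p$-divisible groups over $R$, compatibly with duality and with passage to the special fibre; see \cite[Theorems 1.1 and 7.2]{Lau-Frames}. By Theorem A(2) the given set classifies the lifts $\sP$ of $\sP_0$ to which the polar form $\sP_0\to\sP_0^t$ lifts. Homomorphisms of $p$-divisible groups over $R$ are determined by their special fibre, so the lifted form is unique and symmetric. As $2$ is invertible, it is the polar form of a unique $q$.
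\end{proof}


\section{Derived equivalences}

A module over a deformation $\cA$ is a linear functor from $\cA^{\mathrm{op}}$ to the stack of sheaves of $\cO_Y$-modules on $Z$. Locally this is a right $\cEnd(x)$-module, and modules over $\cPic_Z$ are $\cO_Z$-modules. We consider modules that are flat over $Y$ and have quasi-coherent reduction. They have a base change, defined as in section 1, and symmetries act on them.

Let $Y$ be affine, let $\Fn J=0$, and let $\bar\cE$ be such a module over $\bar\cA$ with reduction $E$. The obstruction to a flat lift of $\bar\cE$ lies in $\Ext^2_Z(E,E\otimes J)$. If it vanishes, the isomorphism classes of lifts form a torsor under $\Ext^1_Z(E,E\otimes J)$, and each lift has the automorphism group $\Hom(E,E\otimes J)$. This is the usual obstruction theory \cite[IV.3.1]{Illusie}, \cite{Lowen-Obs}, obtained by viewing a lift as an extension of $\bar\cE$ by $E\otimes J$. It is functorial in $(Y,J)$.

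For a coherent sheaf $E$ on $A$ let $\kappa:V\to\Ext^1(E,E)$ be the Kodaira-Spencer map of the family $\sigma_zE$ at $z=0$.

\begin{Def}
Let $K\subset X_0$ be an abelian subvariety of dimension $g$. We call $E$ Lagrangian with stabiliser $K$ if
\begin{enumerate}
\item $\End(E)=k$ and $\dim\Ext^2(E,E)\leq\binom g2$,
\item $\kappa$ is surjective with kernel $\Lie K$,
\item over $K$ the family $\sigma_zE$ is Zariski locally constant.
\end{enumerate}
\end{Def}

For example, $\cO_A$ is Lagrangian with stabiliser $A$.

Let $\chi:\Ft\to\Ext^2(E,E)$ be the obstruction to lifting $E$ to first order. Let $R\to\bar R$ be a small extension with kernel $J$, and let $\bar\cE$ be a lift of $E$ to $\bar\cA$. Its obstruction $o(\cA)$ depends only on the class in $\NC_A(R)$ of the lift $\cA$ of $\bar\cA$, because automorphisms of $\bar\cA$ lift by Proposition \ref{PrSym}. These classes form a torsor under $\Ft\otimes J$, and
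\begin{equation}
\label{EqAffine}
o(\cA+u)=o(\cA)+\chi(u).
\end{equation}
Indeed, $\cA$ and $\cA+u$ glue to a deformation over $R\times_{\bar R}R$, and \eqref{EqAffine} is the functoriality of the obstruction under the two projections to $R$ and the difference map to $k\oplus J$.

\begin{Thm}
\label{ThSheaf}
Let $E$ be Lagrangian with stabiliser $K$. Then $\chi$ is surjective, and $E$ lifts to a deformation $\cA$ over $R\in\Art$ if and only if $K$ lifts to an abelian subscheme of $X_\cA$.
\end{Thm}

\begin{proof}
A flat lift of $K$ in $X_\cA$ becomes an abelian subscheme after a translation; see \cite[Corollary 6.4 and Theorem 6.14]{GIT}. By the rigidity of homomorphisms, at most one abelian subscheme lifts $K$.

Assume that $\cE$ lifts $E$. We construct by induction a flat lift of $K$ over which the universal symmetry $F$ satisfies $F(\cE)\cong\cE$ locally. Let $\bar K$ be given over $\bar R=R/J$. Let $\bar Y\subseteq\bar K$ be a sufficiently small affine open set, let $Y=\Spec\Lambda$ be a smooth lift, and choose a lift $y:Y\to X_\cA$ of the inclusion. Then $(y^*F)(\cE_Y)$ and $\cE_Y$ are two lifts of $\bar\cE_{\bar Y}$. They have a difference
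$$
d(y)\in\Ext^1(E,E)\otimes J\Lambda.
$$
It does not depend on the identification modulo $J$, because $\End(E)=k$ implies that the automorphisms of $\bar\cE_{\bar Y}$ are scalars. For $\xi\in V\otimes J\Lambda$ the argument of Lemma \ref{LeTaylor} gives $d(y+\xi)=d(y)\pm\kappa(\xi)$. So we can arrange that $d(y)=0$. This determines $y$ up to $\Lie K\otimes J\Lambda$, that is, up to an automorphism of $Y$. Hence the images of the immersions $y$ glue to the required lift.

Let $\chi_K:\Ft\to H^1(K,\cO)\otimes V/\Lie K$ be the obstruction to lifting $K$ to first order. We have just seen that $\Ker\chi\subseteq\Ker\chi_K$. The map $\chi_K$ is the restriction of the Kodaira-Spencer class of $X_\cA$, and $H^1(X_0,\cO)\to H^1(K,\cO)$ is surjective. So by Theorem \ref{ThImage} it has the form
$$
{\textstyle\bigwedge^2}V\to V/V_1\otimes V/V_2
$$
for two subspaces $V_1$ and $V_2$ of dimension $g$. They have a common complement $V_3$, and $\chi_K$ is injective on $\bigwedge^2V_3$. Thus
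$$
\tbinom g2\leq\operatorname{rank}\chi_K\leq\operatorname{rank}\chi\leq\dim\Ext^2(E,E)\leq\tbinom g2.
$$
It follows that $\chi$ is surjective and that $\Ker\chi=\Ker\chi_K$.

Assume now that $K$ lifts to $X_\cA$. By induction there is a lift $\bar\cE$ of $E$ to $\bar\cA$. By \eqref{EqAffine} there is a $u$ with $o(\cA+u)=0$. Then the abelian subscheme $\bar K$ lifts to both $X_\cA$ and $X_{\cA+u}$. The analogue of \eqref{EqAffine} for $\bar K$, which has the same proof, gives $\chi_K(u)=0$. Hence $\chi(u)=0$ and $o(\cA)=0$.
\end{proof}

\begin{Cor}
Every $\pi\in H^0(A,\bigwedge^2\cT)$ has a quantisation: there is a compatible system of sheaves of flat $k[\hbar]/\hbar^n$-algebras lifting $\cO_A$ in which $[f,h]\equiv\hbar\pi(df,dh)$ modulo $\hbar^2$.
\end{Cor}

\begin{proof}
If $\pi=\sum v_i\wedge w_i$, the product $fh+\hbar\sum v_i(f)w_i(h)$ gives a deformation over $k[\hbar]/\hbar^2$ together with a lift of the module $\cO_A$. By \eqref{EqAffine} and the surjectivity of $\chi$ this pair lifts to all orders. Lifts of $\cO_A$ are locally free of rank one, and we take their sheaves of endomorphisms.
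\end{proof}

We turn to Theorem B. Let $E$ be the kernel of $\Phi$. The following results of Orlov hold over any field. After a shift, $E$ is a sheaf \cite[Proposition 3.2]{Orlov}. There is an isomorphism $\gamma:A\times A^\vee\to B\times B^\vee$ such that the kernels of $\Phi\sigma_z$ and $\sigma_{\gamma z}\Phi$, as families over $A\times A^\vee$, agree up to a line bundle on the base \cite[Theorem 2.10 and (2.3)]{Orlov}.

If $\cA$ is a deformation, so is $\cA^{\mathrm{op}}$ with the functor $x\mapsto(\rho x)^{-1}$. By a bimodule we mean a module over the deformation $\cA^{\mathrm{op}}\boxtimes\cB$ of $A\times B$.

\begin{proof}[Proof of Theorem B]
Let $\iota(a,\alpha)=(a,-\alpha)$. Opposites and external products of symmetries give a homomorphism
\begin{equation}
\label{EqProd}
X_\cA\times X_\cB\to X_{\cA^{\mathrm{op}}\boxtimes\cB}.
\end{equation}
It lifts $\iota\times\id$, so it is an isomorphism.

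We claim that $E$ is Lagrangian with stabiliser $K=\{(\iota z,\gamma z)\}$. The kernel of $\sigma_{z'}\Phi\sigma_z^{-1}$ is $\sigma_{(\iota z,z')}E$, which gives condition (3). Applying $\Phi$ to the second factor we get an equivalence $D^b(A\times A)\to D^b(A\times B)$ that maps the family $\sigma_{(z,0)}\cO_\Delta$ to the family $\sigma_{(z,0)}E$. The spectral sequence
$$
H^i(A,{\textstyle\bigwedge^j}\cT)\Rightarrow\Ext^{i+j}(\cO_\Delta,\cO_\Delta)
$$
shows that $\End(E)=k$, that $\dim\Ext^2(E,E)\leq N=\binom{2g}2$, and that $\kappa$ is bijective on $V\oplus0$. Since $\Lie K$ is a complement of $V\oplus0$ contained in $\Ker\kappa$, the claim follows.

By Theorem \ref{ThSheaf} and \eqref{EqProd}, $\Phi$ extends if and only if the graph of $\gamma$ lifts to an abelian subscheme of $X_\cA\times X_\cB$. This means that $\gamma$ lifts, which by the classical Serre-Tate theorem means that $\gamma[p^\infty]$ lifts.

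For given $\cA$ the condition determines $X_\cB$, so it determines $\cB$ by Theorem \ref{ThSmooth}. For the existence of $\cB$ consider the morphism $\NC_A\times\NC_B\to\NC_{A\times B}$. The restriction of $\chi$ to the tangent space of $\NC_B$ is injective by the uniqueness just proved, hence bijective because this space has dimension $N$. Let $R\to\bar R$ be a small extension and assume that $\Phi$ extends to $\bar\cA$ and $\bar\cB$. By Theorem \ref{ThSmooth} there is a lift $\cB$ of $\bar\cB$, and by \eqref{EqAffine} it can be modified so that the obstruction vanishes.
\end{proof}


\end{document}
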